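# A short proof of the Netrusov–Safarov Weyl formula for the Neumann Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Netrusov and Safarov estimated the remainder in Weyl's formula for the Neumann Laplacian on any bounded domain with continuous boundary. We give a short, self-contained proof of their theorem, based on one elementary covering lemma and one pointwise inequality. It yields a single, slightly stronger estimate that contains both their general bound and their refined planar bound.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be bounded and open. Put
$$\rho(x)=\operatorname{dist}(x,\partial\Omega),\qquad \Omega(s)=\{x\in\Omega:\rho(x)\le s\}.$$
For an open set $G$, let $N_{\mathrm N}(G,\lambda)$ and $N_{\mathrm D}(G,\lambda)$ be the dimensions of the spectral subspaces for $[0,\lambda^2)$ of the Neumann and Dirichlet Laplacians on $G$. Let $\omega_d$ be the volume of the unit ball and $C_W=(2\pi)^{-d}\omega_d$. We estimate
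$$E(\lambda)=\bigl|N_{\mathrm N}(\Omega,\lambda)-C_W|\Omega|\lambda^d\bigr|.$$

As in [NS], we are given *charts* $\Omega_1,\dots,\Omega_n\subset\Omega$. Each has, in its own Cartesian coordinates, the form
$$\Omega_l=\{(x',x_d):x'\in Q_l,\ b_l<x_d<f_l(x')\}.$$
Here $Q_l\subset\mathbb R^{d-1}$ is an open cube of side $a_l$, and $f_l$ is continuous on $\overline{Q_l}$. Cubes and boxes in $\mathbb R^{d-1}$ always have edges parallel to the axes. We are also given $\delta_\Omega>0$ such that
$$\Omega(\delta_\Omega)\subset\bigcup_l\Omega_l,\qquad \delta_\Omega\le\sqrt d\,a_l,\qquad 2\delta_\Omega\le\min f_l-b_l. \tag{1}$$

For $f$ continuous on a closed cube, let $\mathcal V_\eta(f)$ be the largest number of disjoint open subcubes on each of which $\sup f-\inf f\ge2\eta$. If there is no such subcube, put $\mathcal V_\eta(f)=1$. By uniform continuity, $\mathcal V_\eta(f)$ is finite. For a positive nondecreasing function $\tau$, put
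$$C_{\Omega,\tau}=\sum_l\sup_{t>0}\frac{\mathcal V_{1/t}(f_l)}{\tau(t)}.$$
The letter $C$ denotes constants depending only on $d$.

### Previous results

The following is the main theorem of [NS], stated there for the class $BV_{\tau,\infty}$.

**Theorem A** (Netrusov–Safarov [NS, Theorem 1.3]). *For $\lambda\ge\delta_\Omega^{-1}$, with $D=\operatorname{diam}\Omega$,*
$$E(\lambda)\le C\,C_{\Omega,\tau}\sqrt n\,\lambda\int_{1/(2D)}^{C\sqrt n\lambda}\frac{\tau(t)}{t^2}\,dt+Cn\lambda^{d-1}\int_0^{C\sqrt n\lambda}|\Omega(1/t)|\,dt. \tag{2}$$
*If $d=2$, then also*
$$E(\lambda)\le C\,C_{\Omega,\tau}\,\tau(C\sqrt n\,\lambda)+Cn\lambda\Bigl(D+\int_0^{C\sqrt n\lambda}|\Omega(1/t)|\,dt\Bigr). \tag{3}$$

The only proof of Theorem A that I know is the original one. It applies Besicovitch's theorem at a dyadic sequence of oscillation scales. From the resulting cubes it builds a cover of bounded multiplicity by boxes and curved cells. It then uses a Poincaré inequality for those cells, a bracketing lemma for overlapping sets, and a Whitney decomposition in three zones. Estimate (3) needs a separate planar construction.

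Dietze [D1, D2] explains this method and extends it to Schrödinger operators on Hölder domains. Kombrink and Schmidt [KS] obtain remainder estimates for domains with fractal boundary. Netrusov [N] proves sharp results for planar subgraphs. Vasil'eva [V] uses a tree of boxes to estimate widths of Sobolev embeddings on Hölder domains; this requires a modulus of continuity and concerns orders of growth.

### What is new

Put
$$V(t)=\sum_l\mathcal V_{1/t}(f_l),\qquad R(\lambda)=\lambda^{d-1}\int_0^\lambda|\Omega(1/t)|\,dt.$$

**Theorem 1.** *There is $\gamma\ge1$, depending only on $d$, such that for all $\lambda\ge\delta_\Omega^{-1}$,*
$$E(\lambda)\le 4^{d-1}\,V(\gamma\sqrt n\,\lambda)+C\,R(\lambda).$$

Thus the integral of $\tau$ is unnecessary in every dimension, and the number of charts disappears from the second term.

*Theorem 1 implies Theorem A.* Let $T=\gamma\sqrt n\,\lambda$. Then $V(T)\le C_{\Omega,\tau}\tau(T)$, which gives (3). By (1), $T\ge\delta_\Omega^{-1}\ge 2/D$. Since $\tau$ is nondecreasing, $\tau(T)\le2T\int_T^{2T}t^{-2}\tau(t)\,dt$, which gives (2). ∎

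The hypotheses, the range of $\lambda$, and the dependence on $\Omega$, $\tau$ and $n$ in Theorem A are all retained. Admissible values of the dimensional constants are listed in [NS, §6]. Ours can be computed from the proof, but I do not claim that they are smaller.

Two observations shorten the proof.

1. We cover the superlevel sets of $f_l$ at equally spaced heights. Cubes lying in different height bands are automatically disjoint, so one value of $\mathcal V$ counts the boxes at all heights together. This replaces both the multiscale construction and the planar one.
2. After imposing one linear condition per box, we bound $|u|$ pointwise by convolutions of $|\nabla u|$. The overlap of the boxes then plays no role, and no curved cells are needed.

Apart from elementary analysis, we use only Dirichlet–Neumann bracketing, the spectrum of a cube, and interior elliptic regularity. No covering theorem and no lemma of [NS] is assumed.

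Several ideas are borrowed. Treating a boundary layer without an extension operator, by moving down from the graph to a box, comes from [NS]. As I recall it, equally spaced levels are used in [N] in the plane, where superlevel sets are unions of intervals. The greedy choice and the sorting into types in Lemma 2 adapt the usual proof of Besicovitch's theorem for cubes [G, Chapter 1]. Inequality (8) is classical [GT, Lemma 7.16].

## 2. Covering all levels at once

Let $Q=(0,a)^m$, let $f$ be continuous on $\overline Q$, and let $\delta>0$ and $0<h\le a$. For $z\in\overline Q$ and $0<r\le a$, the set
$$P(z,r)=\{y\in Q:|y-z|_\infty<r\}$$
is a box whose edges have lengths between $r$ and $2r$.

For $t\in\delta\mathbb Z$, let $r_t(y)$ be the $|\cdot|_\infty$-distance from $y$ to $\{f\le t\}$, with $r_t=\infty$ if that set is empty. Thus $f>t$ on $P(z,r)$ whenever $r\le r_t(z)$. Put
$$A_t=\{y\in\overline Q: f(y)\ge t+\delta,\ r_t(y)\le h\}.$$

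**Lemma 2.** *There are finite sets $Z_t\subset A_t$ such that the boxes $P(z,r_t(z))$, $z\in Z_t$, cover $A_t\cap Q$, and*
$$\sum_{t\in\delta\mathbb Z}\#Z_t\le4^m\,\mathcal V_{\delta/2}(f).$$

*Proof. Selection.* The set $A_t$ is compact, and $r_t$ is continuous and positive on it. Choose points $z_1,z_2,\dots$ for as long as possible, with $z_j$ maximising $r_t$ on the compact set
$$\{y\in A_t:|y-z_i|_\infty\ge r_t(z_i)\text{ for all }i<j\}.$$
The radii $r_t(z_j)$ do not increase, so
$$|z_i-z_j|_\infty\ge\max\{r_t(z_i),r_t(z_j)\}\qquad(i\ne j). \tag{4}$$
The radii are bounded away from zero, so the process stops. The chosen points form a set $Z_t$ with the required covering property.

*Disjointness at one level.* For $z\in Z_t$, put $r=r_t(z)$ and pick $w\in\overline Q$ with $f(w)\le t$ and $|w-z|_\infty=r$. Writing coordinates as superscripts, define intervals $J_1,\dots,J_m$ as follows.

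- If $w^k\ge z^k$, take $J_k=[z^k,z^k+r]$ when this lies in $[0,a]$, and $J_k=[a-r,a]$ otherwise.
- If $w^k<z^k$, take $J_k=[z^k-r,z^k]$ when this lies in $[0,a]$, and $J_k=[0,r]$ otherwise.

The cube $S=\prod_kJ_k\subset\overline Q$ contains $z$ and $w$. The four alternatives in each coordinate assign it one of $4^m$ *types*.

Suppose that distinct points $z,\tilde z\in Z_t$, with radii $r,\tilde r$, give cubes of the same type whose interiors meet. Then $|z^k-\tilde z^k|<\max(r,\tilde r)$ for every $k$. For the forms $[z^k,z^k+r]$ and $[z^k-r,z^k]$, this holds because the two intervals overlap. For the form $[a-r,a]$, it holds because $z^k\in(a-r,a]$ and $\tilde z^k\in(a-\tilde r,a]$. The form $[0,r]$ is symmetric. This contradicts (4), so cubes of the same level and type have disjoint interiors.

*Disjointness between levels.* In each cube $S$ of level $t$, choose $p,q$ with $f(p)\le t$, $f(q)\ge t+\delta$, and $|p-q|_\infty$ as small as possible. Let $S'\subset S$ be an open cube of side $|p-q|_\infty$ whose closure contains $p$ and $q$. Every point of $S'$ is at distance less than $|p-q|_\infty$ from both $p$ and $q$. By minimality and continuity,
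$$t<f<t+\delta\ \text{ on }S',\qquad \sup_{S'}f-\inf_{S'}f=\delta.$$
Hence cubes $S'$ of different levels are disjoint. All the cubes $S'$ of one type, over all levels, are therefore disjoint, and there are at most $\mathcal V_{\delta/2}(f)$ of them. ∎

## 3. Reduction to a boundary layer

Fix $\lambda\ge\delta_\Omega^{-1}$ and put $\varepsilon=c/\lambda$. The constant $c\in(0,1/(9d)]$ depends only on $d$ and is chosen at the end of Section 4.

Fix a coordinate system in $\mathbb R^d$. The *dyadic cubes* are the sets $2^j\varepsilon\,(k+(0,1)^d)$ with $k\in\mathbb Z^d$ and $j=0,1,2,\dots$. Those with $j=0$ are the *grid cubes*. Let $\mathcal W$ be the finite, disjoint family of maximal dyadic cubes contained in $\Omega\setminus\Omega(1/\lambda)$, and let
$$L=\Omega\setminus\bigcup_{W\in\mathcal W}\overline W.$$
The set $L$ is open. Since grid cubes have diameter less than $1/\lambda$,
$$\{x\in\Omega:\rho(x)<1/\lambda\}\subset L\subset\Omega(2/\lambda). \tag{5}$$
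By Fubini's theorem,
$$R(\lambda)=\lambda^{d-1}\int_\Omega\min(\lambda,1/\rho)\,dx.$$
In particular, $\lambda^d|L|\le2R(\lambda)$.

Let $W\in\mathcal W$ have side $\ell\ge c/\lambda$. Its dyadic parent is not contained in $\Omega\setminus\Omega(1/\lambda)$, so
$$1/\lambda<\rho\le1/\lambda+2\sqrt d\,\ell\le C\ell\quad\text{on }W.$$
The eigenvalues of $W$ are $\pi^2|k|^2/\ell^2$, where $k$ has positive (Dirichlet) or nonnegative (Neumann) integer entries. Comparing the number of lattice points with the volume gives, for either boundary condition,
$$\bigl|N(W,\lambda)-C_W|W|\lambda^d\bigr|\le C(1+\ell\lambda)^{d-1}\le C\lambda^{d-1}\frac{|W|}{\ell}\le C\lambda^{d-1}\int_W\min(\lambda,1/\rho)\,dx.$$
These errors sum to at most $CR(\lambda)$. Dirichlet–Neumann bracketing gives
$$\sum_{W}N_{\mathrm D}(W,\lambda)\le N_{\mathrm N}(\Omega,\lambda)\le\sum_WN_{\mathrm N}(W,\lambda)+N_{\mathrm N}(L,\lambda).$$
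Since $\sum_W|W|=|\Omega|-|L|$, we obtain
$$E(\lambda)\le CR(\lambda)+N_{\mathrm N}(L,\lambda). \tag{6}$$

We also have $\varepsilon^{-d}|L|\le 2c^{-d}R(\lambda)$. So Theorem 1, with $\gamma=2/c$, follows from (6) and the next proposition.

**Proposition 3.** *If $c=c(d)$ is small enough and $\delta=\varepsilon/\sqrt n$, then*
$$N_{\mathrm N}(L,\lambda)\le\varepsilon^{-d}|L|+4^{d-1}\sum_l\mathcal V_{\delta/2}(f_l). \tag{7}$$

## 4. Proof of Proposition 3

In this section the constants $C$ do not depend on $c$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^d)$.

Let $u$ belong to the spectral subspace for $[0,\lambda^2)$ of the Neumann Laplacian on $L$. Then $\Delta^ku\in L^2(L)$ for all $k$, so $u$ is smooth in $L$. Extend $u$ and $g=|\nabla u|$ by zero outside $L$. We have $\|g\|\le\lambda\|u\|$. Write $u_B$ for the mean of $u$ over $B$.

### The linear conditions

Put $h=2\sqrt d\,\varepsilon$. An open cube of side $h$ in $\mathbb R^d$, in any orientation, contains a ball of radius $\sqrt d\,\varepsilon$ and hence a grid cube. By (1) and $\delta_\Omega\ge9d\varepsilon$,
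$$h\le a_l,\qquad 3\delta+h<\min f_l-b_l.$$
Apply Lemma 2 to each $f_l$ with these $\delta$ and $h$. Impose the following conditions on $u$:

**(i)** $u_B=0$ for every grid cube $B\subset L$;

**(ii)** $\displaystyle\int_{t-\delta}^{t}u_{P(z,r)\times(s-r,s]}\,ds=0$ in every chart, for every $t\in\delta\mathbb Z$ and $z\in Z_t$, where $r=r_t(z)$.

The number of these linear conditions is at most the right side of (7). It therefore suffices to show that they force $u=0$.

### A classical inequality

Put
$$I_\kappa g(x)=\int_{|y-x|\le\kappa}\frac{g(y)}{|y-x|^{d-1}}\,dy.$$
Young's inequality gives $\|I_\kappa g\|\le d\omega_d\kappa\|g\|$.

Let $K\subset L$ be convex with diameter at most $\kappa$, and let $B\subset K$ have positive measure. Then
$$|u(p)-u_B|\le\frac{\kappa^d}{d\,|B|}\,I_\kappa g(p)\qquad(p\in K). \tag{8}$$
Indeed, if $y=p+\sigma\theta\in B$ with $\sigma>0$ and $|\theta|=1$, then $|u(p)-u(y)|\le\int_0^\kappa g(p+s\theta)\,ds$. Integrating over $y\in B$ in polar coordinates about $p$ gives (8).

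### The pointwise bound

Let $e_l$ be the upward unit vector of the $l$-th chart, and put
$$T_l(x)=\int_0^{3\delta}\bigl(g+\delta^{-1}I_{3\delta}g\bigr)(x-\sigma e_l)\,d\sigma.$$
We claim that (i) and (ii) imply
$$|u(x)|\le C\,I_{8d\varepsilon}g(x)+C\max_lT_l(x)\qquad\text{for a.e. }x\in L. \tag{9}$$

Almost every $x\in L$ lies in a grid cube $B$, and this cube meets none of the sets $\overline W$. If $B\subset\Omega$, then $B\subset L$, and (9) follows from (i) and (8) with $K=B$.

Otherwise $\rho(x)\le\sqrt d\,\varepsilon$. By (5) and $9d\varepsilon\le1/\lambda$,
$$\text{every point of $\Omega$ within distance $8d\varepsilon$ of $x$ belongs to $L$.} \tag{10}$$
By (1), $x$ lies in some chart $\Omega_l$. Write $x=(x',x_d)$ in its coordinates.

*Case 1: $x_d<\min f_l$.* Then $x$ lies in the box $Q_l\times(b_l,\min f_l)\subset\Omega$, whose edges are at least $h$. So $x$ lies in an open cube $K\subset\Omega$ of side $h$ and diameter $2d\varepsilon$. This cube contains a grid cube, and $K\subset L$ by (10). Again (i) and (8) give (9).

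*Case 2: $x_d\ge\min f_l$.* Choose $t\in\delta\mathbb Z$ with $t+\delta\le x_d<t+2\delta$. Then $f_l(x')>t+\delta$. Choose a box $P\ni x'$ and a radius $r\le h$ as follows.

- (a) If $r_t(x')\le h$, then $x'\in A_t$. Take a box $P=P(z,r)$ containing $x'$, with $z\in Z_t$ and $r=r_t(z)$.
- (b) If $r_t(x')>h$, take $P=P(x',h)$ and $r=h$.

In both cases $f_l>t$ on $P$. For $s\in(t-\delta,t)$, put
$$K_s=P\times(s-r,s],\qquad p_s=(x',s)\in K_s.$$
Then
$$0<x_d-s<3\delta,\qquad \operatorname{diam}K_s\le2\sqrt d\,r\le4d\varepsilon,\qquad s-r>x_d-3\delta-h>b_l.$$
Hence $K_s$ and the vertical segment $[p_s,x]$ lie in $\Omega_l$. By (10), they lie in $L$.

In case (a), let $B_s=K_s$, so that $|B_s|\ge r^d$. In case (b), all edges of $K_s$ are at least $h$, and we let $B_s$ be a grid cube in $K_s$. In both cases
$$(\operatorname{diam}K_s)^d\le C|B_s|,\qquad\int_{t-\delta}^tu_{B_s}\,ds=0,$$
where the second statement comes from (ii) in case (a) and from (i) in case (b).

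Integrating along $[p_s,x]$ and applying (8) in $K_s$, we get
$$|u(x)-u_{B_s}|\le\int_0^{3\delta}g(x-\sigma e_l)\,d\sigma+C\,I_{4d\varepsilon}g(p_s). \tag{11}$$
If $|y-p_s|>3\delta$, then $|y-x|\le2|y-p_s|$. Therefore
$$I_{4d\varepsilon}g(p_s)\le I_{3\delta}g(p_s)+2^{d-1}I_{8d\varepsilon}g(x).$$
Insert this in (11) and average over $s\in(t-\delta,t)$. The average of $u_{B_s}$ is zero, and $p_s=x-\sigma e_l$ with $\sigma=x_d-s\in(0,3\delta)$. This proves (9).

### Conclusion

By the inequalities of Minkowski and Young, $\|T_l\|\le C\delta\|g\|$. Hence
$$\bigl\|\max_lT_l\bigr\|^2\le\sum_l\|T_l\|^2\le Cn\delta^2\|g\|^2=C\varepsilon^2\|g\|^2.$$
Now (9) gives
$$\|u\|\le C_0\,\varepsilon\|g\|\le C_0\,c\,\|u\|,$$
where $C_0$ depends only on $d$. Taking $c=\min\{1/(9d),1/(2C_0)\}$ forces $u=0$. This proves Proposition 3, and with it Theorem 1 and Theorem A. ∎

## 5. Hölder domains

The proof of the main theorem is complete. Lemma 2 also gives a quick route to its principal consequences, Corollaries 1.5 and 1.6 of [NS]. Here $C_\Omega$ denotes constants depending on $\Omega$ and its charts.

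**Corollary 4.** *For all sufficiently large $\lambda$,*
$$E(\lambda)\le C_\Omega\lambda^{d-1}\int_1^{C_\Omega\lambda}\bigl(t^{-1}+t^{-d}V(t)\bigr)\,dt. \tag{12}$$
*If the $f_l$ are Hölder continuous with exponent $\alpha\in(0,1)$, then $E(\lambda)=O(\lambda^{(d-1)/\alpha})$. If they are limits of Lipschitz functions in the Hölder seminorm, then $E(\lambda)=o(\lambda^{(d-1)/\alpha})$.*

*Proof.* Let $0<\delta\le\delta_\Omega/\sqrt d$, and apply Lemma 2 with $h=\delta$. Each $x\in\Omega(\delta)$ lies in some $\Omega_l$ and is within distance $\delta$ of a point $y\notin\Omega_l$. The points of $\Omega_l$ satisfying
$$\operatorname{dist}(x',\partial Q_l)\le\delta,\quad\text{or}\quad x_d\le b_l+\delta,\quad\text{or}\quad x_d\ge f_l(x')-3\delta$$
have total measure at most $C_\Omega\delta$.

For any other $x$, we have $y'\in Q_l$ and $y_d>b_l$, so $f_l(y')\le y_d\le x_d+\delta$. Take $t\in\delta\mathbb Z$ with $x_d+\delta\le t<x_d+2\delta$. Then $x'\in A_t$, so $x\in P(z,r_t(z))\times(t-2\delta,t-\delta]$ for some $z\in Z_t$. Each such set has measure at most $2^{d-1}\delta^d$. Hence
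$$|\Omega(\delta)|\le C_\Omega\delta+8^{d-1}\delta^d\,V(2/\delta).$$
Since $V$ is nondecreasing, $V(T)\le2^dT^{d-1}\int_T^{2T}t^{-d}V(t)\,dt$. Inserting these two bounds in Theorem 1 gives (12).

In the Hölder case, a cube on which $\sup f_l-\inf f_l\ge2/t$ has side $\ell\ge C_\Omega^{-1}t^{-1/\alpha}$. Comparing volumes gives $V(t)=O(t^{(d-1)/\alpha})$.

Under the last hypothesis, for every $\eta>0$ there is $M_\eta$ such that each of these cubes satisfies $2/t\le\eta\ell^\alpha+M_\eta\ell$. Then $\ell\ge(\eta t)^{-1/\alpha}$ for large $t$, so $V(t)=o(t^{(d-1)/\alpha})$. Both assertions follow from (12), because $(d-1)/\alpha>d-1$. ∎

In particular, Weyl's law holds on Hölder domains with $\alpha>(d-1)/d$. The exponent $(d-1)/\alpha$ is optimal by the examples in [NS, Theorem 1.10], which are not reproved here.

## References

[D1] C. Dietze, *Semiclassical estimates for Schrödinger operators with Neumann boundary conditions on Hölder domains*, arXiv:2304.01587.

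[D2] C. Dietze, *Weyl's law for Neumann Schrödinger operators on Hölder domains*, Séminaire Laurent Schwartz, EDP et applications (2022–2023), Exposé 9; arXiv:2307.07401.

[G] M. de Guzmán, *Differentiation of Integrals in $\mathbb R^n$*, Lecture Notes in Mathematics 481, Springer, 1975.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[KS] S. Kombrink and L. Schmidt, *On bounds for the remainder term of counting functions of the Neumann Laplacian on domains with fractal boundary*, arXiv:2312.12308.

[N] Yu. Netrusov, *Sharp remainder estimates in the Weyl formula for the Neumann Laplacian on a class of planar regions*, J. Funct. Anal. 250 (2007), 21–41.

[NS] Yu. Netrusov and Yu. Safarov, *Weyl asymptotic formula for the Laplacian on domains with rough boundaries*, Comm. Math. Phys. 253 (2005), 481–509. Numbering follows arXiv:math/0310093.

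[V] A. A. Vasil'eva, *Widths and entropy numbers of embeddings of Sobolev classes on a Hölder domain*, arXiv:2512.00620.
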